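\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bS}{\mathbb S}\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\bA}{\mathbf A}\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}

\title{Rationality of the moduli spaces of K3 surfaces with finite automorphism group}
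\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The K3 surfaces with finite automorphism group and Picard number at least $3$ form $118$ families. We prove that the $118$ corresponding moduli spaces of lattice-polarized K3 surfaces are all rational.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the work of Nikulin \cite{Nik83,Nik85} and Vinberg \cite{Vin}, exactly $118$ lattices $L$ of rank $\rho\geq3$ are N\'eron--Severi lattices of complex projective K3 surfaces with finite automorphism group. In his atlas \cite{Atlas}, Roulleau gives projective models of these surfaces and describes their $(-2)$-curves. He shows that the moduli spaces $\M_L$ of $L$-polarized K3 surfaces are irreducible, and he obtains the unirationality of about half of them. Here we determine the birational type of all of them.

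\begin{thm}\label{main}
For each of the $118$ lattices $L$, the moduli space $\M_L$ is rational.
\end{thm}

As in the atlas, a point of $\M_L$ includes the embedding $L\hookrightarrow\NS(X)$. Forgetting it gives a finite quotient of $\M_L$. These quotients are therefore unirational; we do not study their rationality.

Most cases follow from a few general constructions, in which the labelled $(-2)$-curves reduce the group of coordinate changes to a solvable group. The outcome can be very explicit. Here is the result for the family of \cite[Theorem 1.3]{Atlas}, whose $24$ curves form M\"obius configurations.

\begin{thm}\label{mobius}
Let $p=(1,1,1,1)$. The pairs of quadratic forms in $x_1,\dots,x_4$ with
\[
q_1(p)=q_2(p)=1,\qquad d_p(q_1+q_2)=x_1+x_2+x_3+x_4
\]
form an affine space of dimension $15$. The nodal quartics $q_1q_2=x_1x_2x_3x_4$ define a birational map from that space to $\M_{U(4)\oplus\bA_1^{\oplus3}}$.
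\end{thm}

Four lattices of rank $3$ need other methods. For $S_{1,1,8}$ and $S_{1,9,1}$ we use rational curves on Lagrangian Grassmannians. The last two are $S_{10,1,1}\simeq U(10)\oplus\bA_1$ and $S_{12,1,1}\simeq U(12)\oplus\bA_1$, which we treat by means of the spinor tenfold $\bS\subset\PP^{15}$. Let $N\subset PGL_2$ be the stabilizer of $\{0,\infty\}$.

\begin{thm}\label{hard}
\textup{a)} The space $\M_{U(10)\oplus\bA_1}$ is birational to
\[
\PP^3\times\Sym^8(\PP^1\times\PP^1)/(N\times N).
\]

\textup{b)} Let $L'=[6]\oplus[-4]^{\oplus3}$. The space $\M_{U(12)\oplus\bA_1}$ is birational to $\PP^1\times\M_{L'}$, and $\M_{L'}$ is birational to the quotient by $Spin_{10}$ of a $\PP^1$-bundle over $(\Sym^2\bS)^3$.
\end{thm}

Let us say what was known. Besides the atlas, unirationality results are in \cite{Rou} for five lattices of rank $3$, and in the paper \cite{ACR} of Artebani, Correa Deisler and Roulleau for eleven lattices of rank $4$. The latter also proves rationality for the family $[4]\oplus\bA_3$. For several lattices containing $U$, the space $\M_L$ is open in a weighted projective space; see the work of Clingher with Doran \cite{CD}, with Malmendier and Poon \cite{CMP}, and with Malmendier and Williams \cite{CMW}. Ma \cite{Ma12,Ma15} studied the unirationality and rationality of the moduli of K3 surfaces with a non-symplectic involution. These are finite quotients of the spaces $\M_L$ with $L$ $2$-elementary, and our use of invariant theory follows his. Other spaces $\M_L$ are described as orbit spaces by Bhargava, Ho and Kumar \cite{BHK}.

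The models in homogeneous spaces are due to Mukai \cite{Muk95,Muk10}. For K3 surfaces, they are established in \cite{BKM} when the Picard number is $1$. We therefore prove their existence for the surfaces that we need.

\section{Notation, preliminaries}

\subsection{Notation and conventions}

We work over $\CC$ and keep the notation of \cite{Atlas} for lattices. The space $\M_L$ has dimension $20-\rho$ (see \cite{Dol96}). It is irreducible for the $118$ lattices and for every $L$ of rank at most $9$, by \cite[Section 2.8]{Atlas}.

Unless otherwise stated, $X$ is a very general $L$-polarized surface. Thus $\NS(X)=L$, and the ample cone is a Weyl chamber fixed in advance. If $L$ is not $2$-elementary, the identity is the only automorphism of $X$ that acts trivially on $L$. We take the projective models of $X$ and the lists of its $(-2)$-curves $A_1,A_2,\dots$ from the section of the atlas devoted to $L$, with the same numbering. These curves span $L\otimes\QQ$.

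We have $H^1(X,\pm D)=0$ if $D$ is nef and big, or is the class of a connected reduced curve. We use the results of Saint-Donat \cite{SD} freely. In particular, a primitive ample class of square $8$, $12$ or $16$ with no elliptic pencil of degree at most $3$ gives a projectively normal embedding, whose ideal is generated by quadrics.

If $Z\subset\PP(V)$, then $\spn Z\subset V$ is the vector space spanned by $Z$. Birational equivalence is written $\sim$, and $Y/G$ denotes a variety with function field $\CC(Y)^G$. The following lemma will be used without further mention.

\begin{lem}
Let $Y$ be an irreducible $G$-variety that parametrizes K3 surfaces together with an ordered list of divisor classes. Suppose that the orbits are the isomorphism classes. Suppose also that the very general $L$-polarized surface, with a fixed list spanning $L\otimes\QQ$, belongs to the family. Then $Y/G\sim\M_L$.
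\end{lem}

\begin{proof}
The primitive closure of the listed classes is a trivial local system with fiber $L$. The resulting map $Y\dashrightarrow\M_L$ is dominant, and its very general fiber is one orbit.
\end{proof}

Since $\M_L$ is irreducible, an open condition holds on $X$ as soon as it holds on one deformation of $X$ that preserves the listed classes.

\subsection{Some results on quotients}

We use two standard tools; see \cite{Dol87} and \cite{Ma15}.

\emph{Slice method.} If $Y\dashrightarrow G/G'$ is equivariant with irreducible fiber $F$, then $Y/G\sim F/G'$.

\emph{No-name lemma.} Let $G$ act generically freely on $Y$. Let $E\to Y$ be an equivariant affine bundle, or a Grassmann bundle of an equivariant vector bundle, with fibers of dimension $n$. Then $E/G\sim Y/G\times\PP^n$.

When a central subgroup acts trivially on $Y$, we apply the no-name lemma to the quotient group. For a Grassmann bundle, we must then twist the vector bundle by a line bundle so that the subgroup acts trivially on it.

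A group is \emph{triangular} if it is isomorphic to a closed group of upper triangular matrices. A \emph{$G$-tower} is a variety obtained from a point by successively taking equivariant affine bundles, Grassmann bundles of equivariant vector bundles, and dense invariant open subsets. The next two lemmas are forms of results of Miyata \cite{Miy} and Hajja \cite{Haj}.

\begin{lem}\label{tower}
If $G$ is triangular and $Y$ is a $G$-tower, then $Y/G$ is rational.
\end{lem}

\begin{proof}
A tower has a linearized ample line bundle. A suitable twist of an equivariant vector bundle therefore has a non-zero section, and hence a semi-invariant one. By induction, the bundle has an invariant complete flag over an open set. Replacing Grassmannians by open Schubert cells, we may thus assume that every step of the tower is an affine line bundle. Now apply Miyata's lemma: if a group acts on $K[x]$ and preserves the field $K$, then $K(x)^G$ is $K^G$ or a simple transcendental extension of it.
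\end{proof}

\begin{lem}\label{two}
If $G$ has a diagonalizable subgroup of index $2$ and $V$ is a representation of $G$, then $V/G$ and $\PP(V)/G$ are rational.
\end{lem}

\begin{proof}
In a suitable basis, $G$ acts by monomial matrices and the subgroup acts diagonally. The invariant field of the subgroup is generated by a lattice of Laurent monomials. As a $\ZZ/2\ZZ$-module, this lattice is a sum of trivial, sign and regular modules. So the remaining involution is a product of maps $x\mapsto\pm x$, $x\mapsto c/x$ and $(x,y)\mapsto(y,x)$. Each of them is birationally conjugate to a diagonal linear map, and Lemma \ref{tower} applies. For $\PP(V)$, add the scalars to $G$.
\end{proof}

\subsection{Trees and cycles of $(-2)$-curves}

Let $H$ be an ample class of square $2g-2$, with $2\leq g\leq5$. Assume that it embeds $X$ as a complete intersection of type $(6)$ in $\PP(1,1,1,3)$, or of type $(4)$, $(2,3)$ or $(2,2,2)$ in $\PP^g$. Let $C=C_1+\dots+C_{\rho-1}$ be a sum of $(-2)$-curves which span $L\otimes\QQ$ together with $H$. Consider the condition
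\begin{equation}\label{van}
H^1(X,dH-C)=0\quad\text{for each degree $d$ of the equations of $X$.}
\end{equation}
It holds for a given $d$ if $kH-C$ is the class of a connected reduced curve for some $k\leq d$. In particular, it holds if $g=2$, $C$ is connected and $HC\leq6$, since the covering involution sends $C$ to a curve of class $(HC)H-C$.

\begin{prop}\label{curves}
Assume \eqref{van}. Then $\M_L$ is rational in each of the following cases:
\begin{itemize}
\item[a)] $C$ is a tree, each component meets at most three others, and $HC\geq g-1$;
\item[b)] $C$ is a triangle, that is, a fiber of type $\tilde\bA_2$, and $HC\geq g$;
\item[c)] $C=C_1+C_2$ with $C_1C_2=2$, $HC_2=4$ and $HC\geq g+3$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Gamma$ be a nodal curve with the dual graph of $C$, and let $\cL$ be a line bundle on $\Gamma$ of degrees $HC_i$. The pair $(\Gamma,\cL)$ is unique up to isomorphism. Let $G$ be the group of its automorphisms that preserve each component, and put $V=H^0(\Gamma,\cL)$.

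Condition \eqref{van} gives $H^1(\mathcal I_C(d))=0$ on the ambient space, and $H^1(\OO_C(k))=0$ for $k>0$. So the equations of $X$ extend along every small deformation of $C$. If $C$ has Kodaira type $III$ or $IV$, we can deform it to $\Gamma$ together with $\OO_C(1)$ and the coordinate sections. Hence $C$ is nodal for very general $X$.

Let $Y_0$ be the space of embeddings of $(\Gamma,\cL)$ with $H^1(\mathcal I_\Gamma(d))=0$. It is open in $V^{g+1}$, or in $V^3\oplus H^0(\cL^3)$ if $g=2$. The smooth complete intersections containing the curve form a tower $Y$ of Grassmann bundles over $Y_0$. For $g=4$, one chooses first the quadric and then the cubic modulo the quadric. We get $\M_L\sim Y/(G\times G')$, where $G'$ is the group of graded automorphisms of the ambient coordinate ring.

In cases a) and b), the group $G$ is triangular and $\dim V\geq g$. Fix a $G$-invariant complete flag in $V$. Its pull-back by a general map $\CC^{g+1}\to V$ is a complete flag, and the maps inducing a given flag are open in a linear space. The slice method replaces $G'$ by a Borel subgroup, and Lemma \ref{tower} concludes.

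In case c), $G'$ acts generically freely on $Y_0$. The quotient is the Grassmannian of subspaces $V'\in\Gr(g+1,V)$ if $g>2$, and the bundle $\PP(H^0(\cL^3)/\Sym^3V')$ over it if $g=2$. So $Y/G'$ is birationally a tower of Grassmann bundles over $\Gr(g+1,V)$.

The monomials on the two components give a basis of $V$ in which $G$ acts by monomial matrices. The index $2$ subgroup fixing both nodes acts diagonally. Since $\dim V=HC\geq g+3$, a general set of $\dim V$ points of $\PP^g$ has no projective symmetry. Thus $G/\CC^*$ acts generically freely on $\Gr(g+1,V)$. The middle monomial on $C_2$ spans a $G$-invariant line. This gives a character of weight $1$ on $\CC^*$, by which we can twist. The no-name lemma yields $\M_L\sim\Gr(g+1,V)/G\times\PP^n$ for some $n$.

Finally, $V$ is a sum of representations of dimension at most $2$, one of which is a line. So there is an invariant decomposition $V=V_1\oplus V_2$ with $\dim V_1=g+1$. The Grassmannian contains $\Hom(V_1,V_2)$ as an open set, and Lemma \ref{two} applies.
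\end{proof}

\subsection{Double planes}

\begin{prop}\label{product}
Let $H$ be ample of square $2$. Suppose that $3H\equiv C_1+\dots+C_k$, where the $C_i$ are $(-2)$-curves spanning $L\otimes\QQ$. Then $\M_L$ is birational to the quotient by $GL_3$ and a torus of the space of forms $(g_1,\dots,g_k,f_3)$, where $\deg g_i=HC_i$ and $\deg f_3=3$. If two of the $C_i$ have degree $1$, then $\M_L$ is rational.
\end{prop}

\begin{proof}
Let $w$ be a section of $3H$ with divisor $\sum C_i$, and let $g_i=0$ be the image of $C_i$ in $\PP^2$. These are unique up to scalars. We only use the proposition when the $g_i$ are distinct, and we include this in the hypothesis. Then $w$ is not a cubic form, and its trace and norm give the equation
\[
w^2+f_3w+g_1\cdots g_k=0
\]
of $X$. Conversely, such an equation determines the curves $C_i=\{w=g_i=0\}$. Two general linear forms define a complete flag, so the last assertion follows from the slice method and Lemma \ref{tower}.
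\end{proof}

\begin{prop}\label{nodal}
Suppose that $X$ is the resolution of $w^2=f$, where the sextic $f$ has one of the following shapes:
\begin{itemize}
\item[a)] it has $n$ nodes in general position, with $2\leq n\leq8$;
\item[b)] it has one node, and it is a square on $k$ lines through the node, with $1\leq k\leq4$;
\item[c)] it has two or three nodes, lying on a line on which it is a square;
\item[d)] it is the union of a line and a quintic.
\end{itemize}
Suppose that the polarization and the curves above these nodes and lines span $L\otimes\QQ$. Then $\M_L$ is rational.
\end{prop}

\begin{proof}
Labelling the curves means ordering the nodes and lines and, in b) and c), choosing a square root $s$ of $f$ on each line. We fix the first node and a line through it: the line to the second node in a), and the first given line otherwise. The remaining subgroup of $GL_3\times\CC^*$ is triangular, so it is enough to exhibit a tower.

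In a) and d), choose the other nodes, and then $f$ in a vector bundle. In c), choose the other nodes, then $s$ vanishing at all the nodes, and then $f$ in an affine bundle.

In b), write $f=\sum_{j=2}^6f_j(x,y)z^{6-j}$ and fix the first $\min(k,3)$ lines. Choose on each of them a cubic $s_i$ vanishing at the node. A binary form of degree $j$ can be prescribed at $j+1$ points. So for $k\leq3$, the sextic $f$ varies in an affine bundle.

For $k=4$, the cubics $s_1,s_2,s_3$ determine $f_2$. Each line, together with the leading coefficient of its cubic at the node, is a point of the smooth conic $w^2=f_2(x,y)$. Projecting from the first point, we see that the fourth point varies in a $\PP^1$-bundle. The other two coefficients of $s_4$, and then $f$, vary in affine bundles.
\end{proof}

\subsection{Lattices of type $U\oplus K$}

Among the $118$ lattices, $67$ have the form $U\oplus K$ with $K$ a root lattice; see \cite[Section 16]{Atlas}. They include $S_{1,1,1}=U\oplus\bA_1$.

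\begin{prop}\label{elliptic}
For these $67$ lattices, $\M_L$ is rational.
\end{prop}

\begin{proof}
We write $U\oplus\bD_8\oplus\bA_1^{\oplus3}$ as $U\oplus\bE_7\oplus\bA_1^{\oplus4}$. The surface has an equation
\[
y^2=F(x)=x^3+ax+b,
\]
with binary forms $a$, $b$ of degrees $8$, $12$. It is unique up to $GL_2\times\CC^*$. The reducible fibers correspond to the summands of $K$, and the polarization amounts to a labelling of their components.

Let $t$ be a local coordinate at such a fiber. Tate's algorithm \cite{Tate} gives the following description, unless the fiber has type $IV$. Here $r$ is a truncation of the critical point of $F$ that specializes to the multiple root.
{\small
\[
\begin{array}{c|l|l|c|c}
&\text{parameters}&\text{conditions}&m&n\\\hline
\bA_1&r\bmod t&t\mid a+3r^2,\ \ t^2\mid F(r)&1&2\\
\bA_{n-1},\,n\geq3&s\bmod t^m,\ r=s^2&t^m\mid a+3r^2,\ \ t^n\mid F(r)&\lceil n/2\rceil&n\\
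\bD_4&e_1+e_2+e_3=0&F(tx)\equiv t^3\prod(x-e_i)\bmod t^4&3&4\\
\bD_n,\,n\geq5&r\in(t)\bmod t^{m-1},\ \epsilon&t^m\mid a+3r^2,\ \ t^n\mid F(r)-ct^{n-1}&\lfloor n/2\rfloor+1&n\\
\bE_6&\epsilon&t^3\mid a,\ \ t^5\mid b-\epsilon^2t^4&3&5\\
\bE_7&\text{none}&t^3\mid a,\ \ t^5\mid b&3&5\\
\bE_8&\text{none}&t^4\mid a,\ \ t^5\mid b&4&5
\end{array}
\]}
In the row $\bD_n$, we put $c=\epsilon^2$ for odd $n$ and $c=r'(0)\epsilon^2$ for even $n$. The sign of $s$, the order of the $e_i$ and the sign of $\epsilon$ record exactly the labelling of the components. In every row, the conditions prescribe first $a\bmod t^m$ and then $b\bmod t^n$, independently of the lift of $r$.

Suppose that the sums over the reducible fibers satisfy
\begin{equation}\label{mn}
\textstyle\sum m\leq9,\qquad\sum n\leq13.
\end{equation}
Choose successively the positions of the fibers, the parameters, the form $a$ and the form $b$. By interpolation, this defines a tower $Y$. In each row, $m+n$ minus the number of parameters is one more than the rank. Hence $\dim Y=22-\rk K=\dim\M_L+4$.

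A fiber of type $IV$ is given by $t^2\mid a$ and $t^2\mid b$. These are four conditions instead of three, so the same interpolation shows that such fibers occur in families of smaller dimension. The group has dimension $4$ modulo its kernel, and the stabilizers are finite modulo that kernel. Therefore the labelled equations of the very general $L$-polarized surfaces are dense in $Y$. We fix the position of the first fiber and apply Lemma \ref{tower}.

Condition \eqref{mn} is clear for $\rk K\leq6$. Going through the list, one finds that it fails only for
\[
K=\bA_1^{\oplus7},\quad\bA_1^{\oplus8},\quad\bD_4\oplus\bA_1^{\oplus5}.
\]
The extreme cases are $\bE_7\oplus\bA_1^{\oplus4}$, $\bE_8\oplus\bA_1^{\oplus4}$ and $\bE_8^{\oplus2}\oplus\bA_1$, with sums $(7,13)$, $(8,13)$ and $(9,12)$.

In the three remaining cases, consider the curve $F=0$ on the Hirzebruch surface $\mathbf F_4$. It is irreducible, since the Mordell--Weil group is trivial. It has seven nodes, eight nodes, or five nodes and an ordinary triple point. Blow up these points and the three tangent directions at the triple point. On the resulting surface $Z$, the strict transform $B$ is smooth, and $K_ZB$ equals $-4$, $-2$, $-2$, respectively. Thus $H^1(\OO_B(B))=0$ and $H^1(Z,B)=0$, so $B$ follows every small deformation of the points and directions. The ordered points, the ordered directions and the curve therefore form a tower. The stabilizer of the first point in $\Aut(\mathbf F_4)$ is triangular, and Lemma \ref{tower} applies again.
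\end{proof}

\subsection{About the spinor variety}\label{spinor}

We recall some facts from \cite{Muk95,Kuz18}. The variety $\bS\subset\PP(\Delta)$, where $\Delta=\CC^{16}$, parametrizes one family of maximal isotropic subspaces $\cU_y\subset\CC^{10}$. It is arithmetically Cohen--Macaulay. Its ideal is generated by the components of an equivariant quadratic map $\gamma\colon\Delta\to\CC^{10}$, and $\cU_y$ is the space of those quadrics that are singular at $y$. The fiber of $\gamma\colon\PP(\Delta)\dashrightarrow\PP^9$ through a general point $p$ is a $\PP^7$ meeting $\bS$ in a quadric. The secants of $\bS$ through $p$ are the lines through $p$ in that $\PP^7$.

Under the subgroup $Spin_6\times Spin_4=SL_4\times SL_2\times SL_2$, we have
\[
\Delta=\Hom(\CC^2,\CC^4)\oplus\Hom(\CC^4,\CC^2),
\]
and $\bS$ is the set of pairs $(\phi,\psi)$ such that
\begin{equation}\label{eqS}
\psi\phi=0,\qquad\wedge^2\phi=*\wedge^2\psi.
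\end{equation}
Here $*$ is the identification $\wedge^2(\CC^4)^\vee\simeq\wedge^2\CC^4$. The subspace $\psi=0$ cuts out $\PP^3\times\PP^1$. We call its translates under $Spin_{10}$ the \emph{Segre subvarieties} of $\bS$. Its stabilizer is the image of $SL_4\times SL_2\times SL_2$, so they form an orbit of dimension $24$.

Let $P$ be a Segre subvariety, and let $\PP(W)\subset\PP(\spn P)$ have dimension at least $3$ and meet $P$ properly. Then \emph{$W$ determines $P$}. Indeed, the six quadrics of $P$ remain independent on $W$, so $\gamma(W)$ spans the summand $\CC^6$ of $\CC^{10}$. That summand determines the above decomposition of $\Delta$.

The next lemma is due to Mukai \cite{Muk95} in the smooth case.

\begin{lem}\label{unique}
Let $Y$, $Y'$ be reduced linear sections of $\bS$ of the expected dimension, equal to $1$ or $2$. Every projective equivalence $Y\to Y'$ is induced by an element of $Spin_{10}$.
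\end{lem}

\begin{proof}
The quadrics of $\PP(\spn Y)$ through $Y$ form the space $\CC^{10}$. Those singular at a smooth point $y$ of $Y$ form $\cU_y$. The equivalence therefore gives $u\in GL_{10}$ that sends each $\cU_y$ to the corresponding $\cU_{y'}$.

By Bott's theorem, $\Sym^2\cU^\vee(-i)$ is acyclic for $1\leq i\leq9$, since each such $i$ is a sum of two entries of $(6,3,2,1,0)$. The Koszul complex then shows that a quadratic form vanishing on $\cU_y$ for all $y\in Y$ does so for all $y\in\bS$. Hence $u$ is a similitude. It preserves the family $\bS$, so it is a multiple of an element of $SO_{10}$.
\end{proof}

\begin{lem}\label{model}
Let $X$ be a K3 surface with $\NS(X)=\ZZ h\oplus K$, where $h$ is ample of square $2$ and $K=[-10]^{\oplus2}$ or $[-12]\oplus[-4]^{\oplus2}$. Let $\beta$ be the sum of the basis vectors of $K$, and suppose that $B\equiv3h+\beta$ is a $(-2)$-curve. Let $\pi\colon X\to\PP^2$ be the double cover given by $h$.
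\begin{itemize}
\item[a)] We have $\pi^*\Omega_{\PP^2}(1)|_B\simeq\OO_{\PP^1}(-3)^{\oplus2}$.
\item[b)] The class $D=h+B$ embeds $X$ as a section $\bS\cap\PP^7$. The curve $B$ is a rational normal quartic and a linear section of a Segre subvariety $P$, with $\spn P\cap\spn X=\spn B$.
\end{itemize}
\end{lem}

\begin{proof}
Note that all intersection numbers on $X$ are even.

a) The bundle $M=\pi^*T_{\PP^2}(-1)$ is $h$-semistable, with $c_1=h$ and $c_2=2$. It has degree $6$ on $B$. Suppose that it has a quotient $\OO_B(k)$ with $k\leq2$. The kernel $M'$ has $c_1=-2h-\beta$, $c_1^2=-12$ and $c_2=k-4$. So $\chi(M',M')=12-4k\geq4$, and $M'$ is not simple.

Hence $M'$ has a saturated line subbundle $A$ with $Ah\geq-2$. The semistability of $M$ and parity give $Ah\leq0$. The class $\delta=2A-c_1$ satisfies
\[
\delta^2\geq c_1^2-4c_2\geq-4,\qquad0\leq\delta h\leq4.
\]
But $\delta=mh+\beta'$ with $0\leq m\leq2$ and $\beta'\in\beta+2K$. Thus $\delta^2\leq8-20$, a contradiction.

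b) The class $D$ is ample, with $D^2=12$ and $DB=4$. An elliptic pencil $E$ has $ED\geq Eh\geq4$, since $Eh=2$ would make $E-h$ a root orthogonal to $h$. So $D$ embeds $X$ in $\PP^7$, with ideal generated by ten quadrics. As $H^1(h)=0$, the curve $B$ is a rational normal quartic.

Let $t$ be a coordinate on $B$, and let $\nu$ be the column $(1,t,t^2,t^3)$. By a), the graph of $\pi|_B$ has equations $\psi(x)\nu(t)=0$, where $\psi$ is a $2\times4$ matrix of linear forms on $\PP^2$. The fibers of $\pi|_B$ have length at most $2$, so the two binary cubics are never proportional. Thus $\psi$ has rank $2$ everywhere.

Let $\cK_0$ be the kernel of $\psi\colon\OO_{\PP^2}^4\to\OO_{\PP^2}(1)^2$, and put $\cK=\pi^*\cK_0$. The dual sequence shows that $\cK_0(1)\simeq\cK_0^\vee(-1)$ has no sections. So $\psi\colon H^0(h)^4\to H^0(2h)^2$ is injective, hence bijective, and $H^1(X,\cK(h))=0$.

The sections $\nu$ and $t\nu$ of $\cK(D)|_B$ therefore lift to $X$. We obtain a $4\times2$ matrix $\phi$ of sections of $D$ with $\psi\phi=0$. Let $s$ be an equation of $B$. Since $\det\cK(D)=\OO(2B)$, we have $\wedge^2\phi=cs^2*\wedge^2\psi$ for a constant $c$. If $c=0$, the kernel of $\phi$ is a line bundle of degree $-1$ on $B$, which contradicts parity. After rescaling $s$, the pair $(\phi,s\psi)$ thus satisfies \eqref{eqS}.

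The entries of that pair span $H^0(D)$, so they define a linear embedding $\PP^7\to\PP(\Delta)$. The ten equations \eqref{eqS} remain independent on $\PP^7$. Indeed, six of them restrict to the six equations of $B$ in $\PP(\spn B)$. The other four vanish on $\PP(\spn B)$, and their first-order terms along it are the four independent entries of $\psi\nu$ and $t\psi\nu$. Hence $X=\bS\cap\PP^7$. The equations $s\psi=0$ define $\spn B$ in $\spn X$, which proves the last assertion.
\end{proof}

\section{Rank 3 lattices}

The lattice $S_{1,1,1}$ is covered by Proposition \ref{elliptic}. The lattices $S_{1,1,2}$ and $S_{1,2,1}$ are covered by Proposition \ref{nodal}, a) and b).

\subsection{Fourteen lattices with a chain or a cycle}\label{fourteen}

We apply Proposition \ref{curves} to the following curves $C=C_1+C_2$. On the left $C_1C_2=1$, and on the right $C_1C_2=2$. The class $kH-C$ is that of a connected reduced curve.
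\[
\begin{array}{c|c|c|c|c}
L&g&C&HC_i&k\\\hline
S_2&3&&4,4&4\\
S_3&3&&2,2&2\\
S_4&2&&1,2&3\\
S_5&2&&1,1&2\\
S_6&2&&2,3&5\\
S_{1,3,1}&3&A_1+A_2&1,1&1\\
S_{1,4,1}&2&A_2+A_3&1,3&4\\
S_{1,5,1}&5&A_3+A_5&3,1&1\\
S_{1,6,1}&4&A_1+A_4&3,3&2
\end{array}
\quad
\begin{array}{c|c|c|c|c}
L&g&C&HC_i&k\\\hline
S_{1,1,6}&2&A_1+A_3&2,4&6\\
S_{5,1,1}&2&A_1+A_3&1,4&5\\
S_{6,1,1}&3&A_1+A_3&2,4&3\\
S_{7,1,1}&4&A_1+A_3&3,4&3\\
S_{8,1,1}&5&A_1+A_3&4,4&2
\end{array}
\]
The class $H$ is the divisor $D_{2g-2}$ of the atlas. For $S_2,\dots,S_6$, we use the models of \cite[Theorem 3.1]{Atlas}, in which the curves come in pairs whose sums are multiples of $H$. Take $C_1$ and $C_2$ in different pairs. The determinant of $(H,C_1,C_2)$ is a square times the discriminant of $L$, which is $108$, $36$, $20$, $12$, $44$, respectively. This forces $C_1C_2=1$, possibly after replacing $C_2$ by its partner.

It remains to check \eqref{van} for $S_{7,1,1}$ and $d=2$. The class $2H-C$ has square $-4$ and degree $5$. Every curve on $X$ has degree at least $3$, so an effective divisor of degree $5$ is irreducible and has square at least $-2$. Thus $2H-C$ is not effective, and Riemann--Roch gives $H^1(2H-C)=0$.

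\subsection{The lattice $S_1$}\label{S1}

There are three pairs of curves of degree $2$ for the polarization $H$ of square $2$. The six classes $C-H$ have square $-4$ and even products, and they lie in a plane. They thus form a root system $\bA_2(2)$, and we can choose one curve in each pair so that $C_1+C_2+C_3\equiv3H$.

By Proposition \ref{product}, $\M_L$ is birational to the quotient by $PGL_3$ of a line bundle over $(\PP^5)^3\times\PP^9$. The action on triples of conics is generically free, and the center of $SL_3$ acts faithfully on $\OO_{\PP^5}(1)$. Put $Y=(\PP^5)^3/PGL_3$, and let $\mathrm{Fl}$ be the flag variety of $\PP^2$. The no-name lemma gives
\[
\M_L\sim Y\times\PP^{10},\qquad Y\times\PP^3\sim((\PP^5)^3\times\mathrm{Fl})/PGL_3.
\]
The last variety is rational by the slice method and Lemma \ref{tower}.

\subsection{The lattices $S_{1,1,3}$, $S_{1,1,4}$ and $S'_{4,1,2}$}\label{rigid}

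For $S_{1,1,3}$, the equation in the atlas can be written $w^2+f_3w+\ell qg_3=0$. The curves $w=\ell=0$ and $w=q=0$ lie over the line and the conic. They determine $w$ up to a scalar and a multiple of $\ell q$. Fix a general pair formed by a line and a conic. Its stabilizer has a diagonalizable subgroup of index $2$. We normalize $w$ by requiring $f_3$ to lie in an invariant complement of $\CC\ell q$, and apply Lemma \ref{two} to the space of pairs $(f_3,g_3)$.

For $S_{1,1,4}$, the quartic $X$ contains the two non-coplanar conics $A_1$ and $A_4$, with $A_1A_4=2$. Condition \eqref{van} holds because $2H-A_1-A_4\equiv A_2+A_3$. As in the proof of Proposition \ref{curves}, the conics meet transversally. Such a curve is unique up to projective equivalence, and the subgroup of its stabilizer that fixes both nodes is diagonalizable. We apply Lemma \ref{two} to the linear system of quartics containing it.

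For $S'_{4,1,2}$, we use the quartic model given by $D_4=D_2+A_4$, which contracts $A_4$ to a node. Since $A_1A_4=2$ and $D_2-A_1$ is not effective, the image of $A_1$ is a non-planar quartic curve which is singular at that node. This curve is nodal or cuspidal, and in both cases it is unique up to projective equivalence. Consider the linear system of quartics that contain the curve and are singular at its singular point. Its quotient by the stabilizer is rational, by Lemma \ref{two} in the nodal case and by Lemma \ref{tower} in the cuspidal case.

\subsection{The lattice $S_{4,1,1}$}\label{S411}

The surface is given in $\PP^4$ by $q=x_1x_2x_3+x_0q'=0$, and its three conics lie in the planes $x_0=x_i=0$. The stabilizer of these three planes is triangular. We choose $[q]$, and then the cubic in
\[
\PP\bigl((\CC x_1x_2x_3+x_0H^0(\OO(2)))/\CC x_0q\bigr).
\]
This is a tower, and Lemma \ref{tower} applies.

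\subsection{The lattice $S_{1,1,8}$}\label{S118}

We begin with a remark on Lagrangian Grassmannians. Let $\Gamma$ be a tree of rational curves. A map $\Gamma\to LG(n,2n)$, up to $Sp_{2n}$, is the same as a bundle $\cU$ of rank $n$ with a class $e\in H^1(\Sym^2\cU)$, such that the associated symplectic extension of $\cU^\vee$ by $\cU$ is a trivial bundle. Triviality is an open condition, and $e$ extends along any deformation of $\cU$. So for a general deformation of a given map, the bundle $\cU$ is general.

The class $H=-A_1+A_2+A_3$ embeds $X$ as a cubic section of a quadric $Q\subset\PP^4$. All degrees on $X$ are even, so $X$ contains no plane cubic, and $Q\simeq LG(2,4)$ is smooth. The curves $A_1$, $A_2$ have degree $4$, and $A_1A_2=2$. The class $3H-A_1-A_2$ has intersections $12,12,10,10,6,6,4,4$ with the $(-2)$-curves. It is thus ample, of square $6$. So the cubic sections through $A_1+A_2$ form a $\PP^5$ and follow the deformations of that curve.

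The bundle $T_Q=\Sym^2\cU^\vee$ is ample on $A_i$, since a trivial summand of $\cU$ would force $A_i$ to be a line. Hence each $A_i$ follows every deformation of the length $2$ scheme $A_1\cap A_2$. We may therefore assume that $A_1$ and $A_2$ are general quartics with $\cU\simeq\OO(-2)^{\oplus2}$ passing through two general points. These points are complementary Lagrangian planes $U_0,U_2\subset(\CC^4,\omega)$. The stabilizer of the pair in $SO_5$ is $G=S(O_2\times O_3)$.

Such a quartic is the family of images of $\alpha_0+t\alpha_1+t^2\alpha_2\colon\CC^2\to\CC^4$, where $\alpha_0$ and $\alpha_2$ are isomorphisms onto $U_0$ and $U_2$. Put $(\alpha,\alpha')=\omega(\alpha e_1,\alpha'e_2)+\omega(\alpha'e_1,\alpha e_2)$. The Lagrangian condition reads
\[
(\alpha_0,\alpha_1)=(\alpha_2,\alpha_1)=0,\qquad2(\alpha_0,\alpha_2)=-(\alpha_1,\alpha_1).
\]
These triples form an irreducible variety, fibered in quadrics over the pairs $(\alpha_0,\alpha_2)$. The curve determines the triple up to $GL_2$ and $(\alpha_0,\alpha_2)\mapsto(c^{-1}\alpha_0,c\alpha_2)$.

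So a general curve is given by the plane $\operatorname{im}\alpha_1$ and a point $([\alpha_0],[\alpha_2])$ of a product of two projective planes. Let $\alpha_1^0$, $\alpha_1^2$ be the components of $\alpha_1$ in $U_0$, $U_2$. Removing the lines $\operatorname{tr}((\alpha_1^j)^{-1}\alpha_j)=0$ turns that product into a $G$-equivariant affine bundle of rank $4$.

A non-Lagrangian plane is the same as a vector of norm $1$ in $\CC^5=\CC^2\oplus\CC^3$. Our two curves give two such vectors $u_1+z_1$ and $u_2+z_2$. The group $G$ acts generically freely on these pairs. The invariant field is generated by $z_1^2$, $z_2^2$, $z_1z_2$ and $u_1u_2$. By the no-name lemma, $\M_L\sim\PP^4\times\PP^8\times\PP^5$.

\subsection{The lattice $S_{1,9,1}$}\label{S191}

The class $D=A_1+A_3+A_4$ is ample of square $16$. The curves $A_1$, $A_3$, $A_4$ have degrees $8$, $1$, $7$, and the other $(-2)$-curves have degree at least $20$. Let $\Sigma=LG(3,6)\subset\PP(V_{14})$.

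\begin{lem}
The class $D$ embeds $X$ as a section $\Sigma\cap\PP^9$, uniquely up to $Sp_6$.
\end{lem}

\begin{proof}
Every elliptic fibration of $X$ has a fiber made of two $(-2)$-curves meeting twice, so it has degree at least $9$. The class $x(A_1+A_3)+yA_4+zA_3$ has square $2(9xy-y^2+yz-z^2)$, which is never $2$, as one sees modulo $3$. By the Hodge index theorem, every moving curve thus has degree at least $9$. Hence $D$ is very ample, the ideal of $X$ is generated by quadrics, and $D$ is not a sum of two classes with $h^0\geq2$.

Let $\Gamma=X\cap\{x_0=0\}$ be a smooth hyperplane section. By Green and Lazarsfeld \cite{GL}, such a decomposition of $D$ would exist if the Clifford index of $\Gamma$ were less than $4$. So $\Gamma$ has no $g^1_5$. By Mukai \cite[Theorems A and B]{Muk10}, a smooth curve of genus $9$ without $g^1_5$ is a transversal linear section of $\Sigma$, and every isomorphism between two such sections extends to an automorphism of $\Sigma$.

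We extend the embedding to $X$ by the usual deformation argument for cones; \textit{cf.}\ \cite{Wahl}. The affine tangent spaces of $\Sigma$ are Lagrangian in $V_{14}$. So the twisted normal bundle $\mathcal N(-1)$ is the bundle of $1$-jets:
\[
0\to\Omega_\Sigma(1)\to\mathcal N(-1)\to\OO_\Sigma(1)\to0.
\]
Apply Bott's theorem to $\Omega_\Sigma(j)$, whose shifted weight is $(j+3,j+2,j-1)$. It has no sections for $j\leq1$, and the only intermediate cohomology is $H^1(\Omega_\Sigma)$. That group is killed by $H^0(\OO_\Sigma)$ in the above sequence. Hence $\mathcal N$ has no intermediate cohomology, and the Koszul complex gives
\[
H^0(\Gamma,\mathcal N(-1))=V_{14},\qquad H^0(\Gamma,\mathcal N(-2))=0.
\]

Let $q_i$ be the quadrics of $\Sigma$. The equations of $X$ have the form $q_i(y)+x_0\ell_i(y)+x_0^2c_i$, with $y\in\spn\Gamma$. They define a flat deformation of the cone over $\Gamma$, and so do the equations $q_i(y+x_0v)$ for any $v\in V_{14}$. By the first equality, there is a unique $v$ for which the two deformations agree to first order. By the second, they then agree to second order, so they are equal. Finally, $v\notin\spn\Gamma$, since $X$ is not a cone.
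\end{proof}

Let $C=A_3+A_4$, a chain of degrees $1$ and $7$. Since $H^1(X,D-C)=H^1(X,A_1)=0$, it spans a $\PP^8$. Hence $X$ follows every small deformation of $C$ in $\Sigma$, and it is chosen in $\PP(V_{14}/\spn C)=\PP^4$.

By the remark in Section \ref{S118}, we may assume that $\cU|_C$ is general. It is then obtained by gluing $\OO^{\oplus2}\oplus\OO(-1)$ to $\OO(-2)^{\oplus2}\oplus\OO(-3)$, so that $\OO^{\oplus2}$ and $\OO(-2)^{\oplus2}$ give distinct planes in the fiber at the node. There is only one such bundle. The group $G=\Aut(C,\cU)$ is connected. It fixes a point on each component and a complete flag in the fiber at the node, so it is triangular.

Thus $\M_L$ is birational to the quotient by $G$ of a $\PP^4$-bundle over an open subset of $H^1(C,\Sym^2\cU)$. This is a $G$-tower, and Lemma \ref{tower} applies.

\subsection{The lattice $S_{10,1,1}$}\label{S10}

Put $h=A_1+A_3-A_5$, $e_1=A_1-2h$ and $e_2=A_3-2h$. In the basis $h,e_1,e_2$, we have $L=[2]\oplus[-10]^{\oplus2}$, and $B=A_5\equiv3h+e_1+e_2$. Lemma \ref{model} embeds $X$ in $\bS$, with $B$ contained in a Segre subvariety $P$. The curve $C=A_1+A_3$ is a hyperplane section, and $A_1A_3=8$. The Cartier divisor $Z=B\cap C$ has degree $2$ on each component of $C$.

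By Lemma \ref{unique}, the abstract pair $(C,Z)$ determines its embedding in $\bS$ up to $Spin_{10}$. The space $\spn Z$ determines $P$. Since $\spn X=\spn C+\spn B$, the polarized surface is then determined by the point
\[
\spn B/\spn Z\in\PP(\spn P/\spn Z)=\PP^3.
\]
So the pairs $(C,Z)$ depend on at least $17-3=14$ moduli.

The curve $C$ consists of two copies of $\PP^1$ glued along a scheme of length $8$. If that scheme is supported at $k$ points, then $C$ depends on at most $8+k-\min(6,2k)$ moduli. This number is less than $10$ unless $k=8$. The divisors $Z$ form a variety of dimension $4$, in which the reduced divisors avoiding the singular points are dense. Therefore $(C,Z)$ is a general point of the $14$-dimensional variety
\[
\mathcal B=\Sym^8(\PP^1\times\PP^1)/(N\times N),
\]
and $X$ corresponds to a general point of the above $\PP^3$.

Let $V_d$ be the space of binary forms of degree $d$. Eight general points of $\PP^1\times\PP^1$ are the base locus of a unique pencil of bidegree $(1,4)$, and a general pencil arises in this way. So $\Sym^8(\PP^1\times\PP^1)\sim\Gr(2,V_1\otimes V_4)$. Under the second copy of $N$, we have $V_4=\CC\oplus W_1\oplus W_2$, where $W_j$ has weights $\pm j$. The Grassmannian thus contains the representation
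\[
(\End V_1\otimes W_1)\oplus(\End V_1\otimes W_2)
\]
as an open set. The group $N\times N$ acts generically freely on the first summand. Indeed, $\End V_1=\CC\oplus\mathrm{sgn}\oplus W_1$. The first two terms force a stabilizing element to be trivial in the second factor, and the third term then makes it trivial.

The group also acts generically freely on the $6$-dimensional representation $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, with rational quotient $(\mathfrak{sl}_2/N)^2$. Applying the no-name lemma in both directions, we find that $(\End V_1\otimes W_1)/(N\times N)\times\PP^6$ is rational. The second summand has dimension $8$, so $\mathcal B$ is rational.

We have also shown that a general pair $(C,Z)$ has no automorphisms. So $Spin_{10}$ acts generically freely on the embedded pairs, modulo its center $\mu_4$. That center acts trivially on $(\spn P/\spn Z)\otimes\det\spn C$, because $\dim\spn C=7$. The no-name lemma gives $\M_L\sim\mathcal B\times\PP^3$. This proves Theorem \ref{hard} a) and the rationality of $\M_L$.

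\subsection{The lattice $S_{12,1,1}$}\label{S12}

The lattice $L$ is generated by the ample class $H=D_6$ and the curves $(C_1,C_2,C_3)=(A_1,A_4,A_5)$. They satisfy $HC_i=6$, $C_iC_j=10$ for $i\neq j$, and $C_1+C_2+C_3\equiv3H$.

Let $L'=[6]\oplus[-4]^{\oplus3}$, with orthogonal basis $H,r_1,r_2,r_3$. We identify $L$ with the orthogonal complement of $r_1+r_2+r_3$ by
\[
C_1=H+r_2-r_3,\qquad C_2=H+r_3-r_1,\qquad C_3=H+r_1-r_2.
\]
No root of $L'$ is orthogonal to $H$, so we may take $H$ ample on the very general $L'$-polarized surface. All degrees are multiples of $6$. So the classes $H\pm r_i\pm r_j$ with $i\neq j$ are $(-2)$-curves, and the classes $h_i=H+r_i$ are nef of square $2$. For $\{i,j,k\}=\{1,2,3\}$, the lattice $h_i^\perp$ is $[-12]\oplus[-4]^{\oplus2}$, with basis $2H+3r_i$, $r_j$, $r_k$. Hence $h_i$ is ample, and Lemma \ref{model} applies to $h_i$ and each of the curves $H\pm r_j\pm r_k$.

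\subsubsection{Passing to Picard number $4$}

\begin{prop}\label{descent}
We have $\M_L\sim\M_{L'}\times\PP^1$.
\end{prop}

\begin{proof}
For both lattices, $H$ embeds the surface in a quadric $Q\subset\PP^4$. The quadric is smooth, since there is no plane cubic. Let $\mathcal X_L$ and $\mathcal X_{L'}$ be the varieties of polarized smooth cubic sections of $Q$ on which the $C_i$ are smooth rational curves. They have dimensions $27$ and $26$.

Since $h^0(3H-C_1-C_2)=h^0(C_3)=1$, the cubic sections of $Q$ through $C=C_1+C_2$ form a pencil, with base locus $C+C_3$. Its smooth members are $L$-polarized. So $\mathcal X_L$ is open in a $\PP^1$-bundle over a $26$-dimensional variety $\mathcal Y$ of pairs $(C_1,C_2)$. It is enough to prove that $\mathcal X_{L'}\to\mathcal Y$ is injective on very general points. It is then birational, $SO_5$ acts generically freely on $\mathcal Y$, and the no-name lemma concludes.

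Let $X$ be $L'$-polarized, put $h=h_2$, and let $\pi\colon X\to\PP^2$ be the associated double cover. We first show that $C$ determines $\pi|_C$. We have $hC_1=2$, and $h-C_1=r_3$ is not effective. So $\pi$ embeds $C_1$ as a conic. Let $X'$ be a second surface with the same curves. We may assume that $\pi=\pi'$ on $C_1$.

By Lemma \ref{model} a), the graph of $\pi|_{C_2}$ is defined by two equations which are linear on $\PP^2$ and cubic on $C_2$. Substituting $\pi'|_{C_2}$ into them gives binary forms of degree $3+6=9$. They vanish on the scheme $C_1\cap C_2$, of length $10$, so they are zero. Thus $\pi=\pi'$ on $C$.

Now we recover $X$. Put $\cE=\pi_*\OO(H)$. The class $H-h=-r_2$ has no cohomology, and $H^2(H-2h)=0$. So $\cE$ is $0$-regular and $H^0(\cE(-1))=0$. It therefore has a linear resolution
\[
0\to\OO_{\PP^2}(-1)^{\oplus3}\to\OO_{\PP^2}^{\oplus5}\to\cE\to0.
\]
In other words, the bilinear forms vanishing on $X\subset\PP^2\times\PP^4$ form a space of dimension $3$ and define a $\PP^1$-bundle $T$ over $\PP^2$. The class $h+H-C=r_1$ is not effective, so these are exactly the bilinear forms vanishing on $C$. Hence $C$ determines $T$.

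On $T$ we have $H^3=3$, which is odd, so $T$ does not map into $Q$. Thus $T\cap(\PP^2\times Q)$ has degree $2$ over $\PP^2$, and $X$ is its only dominant component. Finally, the polarization by $L$ determines the one by $L'$, because the reflection in $r_1+r_2+r_3$ does not preserve $L'$.
\end{proof}

\subsubsection{Three quartic curves on the spinor variety}

Now let $X$ be a very general $L'$-polarized surface. Put
\[
B_i=H+r_j+r_k,\qquad D=2H+r_1+r_2+r_3=h_i+B_i.
\]
The classes $D,B_1,B_2,B_3$ form a basis of $L'$, and $B_iB_j=2$. By Lemmas \ref{model} and \ref{unique}, there is a single embedding $X=\bS\cap\PP^7$ in which each $B_i$ is a linear section of a Segre subvariety $P_i$, with $\spn{P_i}\cap\spn X=\spn{B_i}$. Let $\Lambda_i=\spn{B_j\cap B_k}$.

\begin{lem}\label{six}
The curve $B_1+B_2+B_3$ has six nodes, and they are linearly independent. Moreover, $\spn{B_1}\cap\spn{B_2}\cap\spn{B_3}=0$.
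\end{lem}

\begin{proof}
The lattice $L'$ is the orthogonal sum of $\ZZ B_1+\ZZ B_2+\ZZ B_3$ and the line generated by $4H+3(r_1+r_2+r_3)$, which has square $-12$. In particular, $B_1+B_2+B_3$ is ample.

Take a smooth cubic surface with three coplanar, non-concurrent lines. They generate a primitive sublattice of the Picard group, with complement $\bD_4$. A vector of square $-6$ in $\bD_4$ is primitive in the dual lattice. So it generates with the lines a primitive sublattice isometric to $L'(1/2)$. The double cover branched over a general quadric section is therefore $L'$-polarized, and on it $B_1+B_2+B_3$ is ample and nodal. Hence that curve is nodal on $X$.

The class $D-B_j-B_k=-r_i$ is not effective. So $\spn{B_j}+\spn{B_k}=\spn X$ and $\spn{B_j}\cap\spn{B_k}=\Lambda_i$. Four points of $B_1$ are independent, so the triple intersection $\Lambda_2\cap\Lambda_3$ is zero. That triple intersection also contains $\Lambda_1\cap(\Lambda_2+\Lambda_3)$, which proves the independence.
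\end{proof}

\begin{lem}\label{span}
We have $\spn{P_1}+\spn{P_2}+\spn{P_3}=\Delta$.
\end{lem}

\begin{proof}
Let $\bS^\vee\subset\PP(\Delta^\vee)$ be the dual spinor variety, and put $X^\vee=\bS^\vee\cap\PP(\spn X^\perp)$. We use Mukai's duality \cite[Example 1.3]{Muk99}, as proved in \cite{Kuz05} and \cite[Section 3]{Kuz18}: if $X$ is a smooth K3 section, then so is $X^\vee$, and the two surfaces are derived equivalent. Their transcendental lattices are then Hodge isometric. So $\NS(X^\vee)$ has rank $4$ and, like $L'$, elementary divisors $2,4,4,12$. In particular, the Gram determinant of any three classes is divisible by $32$.

The space $\spn{P_i}^\perp$ is spanned by a Segre subvariety $P_i^\vee$ of $\bS^\vee$. The space $W_i=(\spn{P_i}+\spn X)^\perp$ has dimension $5$. The scheme
\[
B_i^\vee=P_i^\vee\cap\PP(W_i)=X^\vee\cap\PP(W_i)
\]
has dimension at most $1$, so it is a proper linear section of $P_i^\vee$. It is thus a divisor on $X^\vee$ of degree $4$ and arithmetic genus $0$, with $h^0(\OO_{B_i^\vee})=1$. It has square $-2$ and is alone in its linear system.

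The $P_i$ are distinct, and $W_i=\spn{B_i^\vee}$ determines $P_i^\vee$. So the three classes $B_i^\vee$ are distinct. Let $D^\vee$ be the hyperplane class, and put $m=B_i^\vee B_j^\vee$ for $i\neq j$. The determinant of $(D^\vee,B_i^\vee,B_j^\vee)$ is $4(m+2)(14-3m)$. The Hodge index theorem gives $-2<m\leq4$, and divisibility by $32$ leaves only $m=2$.

Hence $D^\vee,B_1^\vee,B_2^\vee,B_3^\vee$ define an $L'$-polarization of $X^\vee$. It is very general, since the transcendental Hodge structure is that of $X$. Lemma \ref{six}, applied to $X^\vee$, gives $W_1\cap W_2\cap W_3=0$. As $\spn X\subset\sum\spn{P_i}$, this is the assertion.
\end{proof}

The three pairs $B_j\cap B_k$ define a point of $\mathcal T=(\Sym^2\bS)^3$. Consider the quadruples of points of $\bS$ that are proper linear sections of a Segre subvariety. They determine that subvariety, and they depend on $24+16=40$ parameters, so they form an open subset of $\bS^4$. Thus $P_1,P_2,P_3$ are defined on a neighborhood of our point in $\mathcal T$. By Lemmas \ref{six} and \ref{span}, the map
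\[
\bigoplus_{i=1}^3\spn{P_i}/(\Lambda_j+\Lambda_k)\longrightarrow\Delta/(\Lambda_1+\Lambda_2+\Lambda_3)
\]
is a surjection from a bundle of rank $12$ onto a bundle of rank $10$ near that point. Let $\cK$ be its kernel.

The three lines $\spn{B_i}/(\Lambda_j+\Lambda_k)$ map to the plane $\spn X/\sum\Lambda_i$, and any two of them span it. So there is a unique linear relation between them, and its three terms are non-zero. This relation is a point of $\PP(\cK)$, which determines the $B_i$ and $X$. The embedded polarized surfaces form a variety of dimension $16+45=61=\dim\PP(\cK)$. Therefore
\[
\M_{L'}\sim\PP(\cK)/Spin_{10},
\]
and the action is generically free modulo the center. With Proposition \ref{descent}, this proves Theorem \ref{hard} b).

\subsubsection{Rationality}

\begin{prop}
The variety $\M_{L'}\times\PP^1$ is rational. Hence so is $\M_L$.
\end{prop}

\begin{proof}
Put $G=Spin_{10}$ and $Y=\PP(\Delta)\times(\Sym^2\bS)^2$. We first study $Y/G$. Two general pairs of points lie on a unique Segre subvariety $P$. The slice method thus reduces us to the action of $SL_4\times SL_2\times SL_2$ on $\PP(\Delta)\times(\Sym^2P)^2$.

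This group is transitive on the open set of $\PP(\Delta)$ where $\psi\phi$ is invertible. A point of that set gives a decomposition $\CC^4=E\oplus E'$, with $E=\operatorname{im}\phi$ and $E'=\ker\psi$. Modulo the center of $G$, its stabilizer is $G_0=(SL(E)\times SL(E'))/\pm1$. Hence
\[
Y/G\sim(\Sym^2P)^2/G_0,\qquad P=\PP(E\oplus E')\times\PP(E).
\]

Projection from $\PP(E')$ identifies an open set of $P$ with the vector bundle $E'\otimes\OO(1,0)$ over $\PP(E)\times\PP(E)$. So $(\Sym^2P)^2$ is birationally a vector bundle $E'\otimes(\cF_1\oplus\cF_2)$ over
\[
Y_0=\bigl(\Sym^2(\PP^1\times\PP^1)\bigr)^2,
\]
where $\cF_1$ and $\cF_2$ have rank $2$. Write a vector as a pair of maps $u_i\colon E'^\vee\to\cF_i$. The group $SL(E')$ acts generically freely, and $(\det u_1,u_2u_1^{-1})$ identifies the quotient with the bundle $\det\cF_1\oplus\Hom(\cF_1,\cF_2)$, of rank $5$. The element $-1\in SL(E)$ acts trivially on that bundle.

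The group $PGL_2$ acts generically freely on $(\Sym^2\PP^1)^3$, and hence on $Y_0$. So $G$ acts generically freely on $Y$ modulo its center, and $Y/G\sim Y_0/PGL_2\times\PP^5$.

The complement of the diagonal in $\PP^1\times\PP^1$ is an affine line bundle over $\PP^1$. So $Y_0$ is birationally an affine bundle of rank $4$ over $(\Sym^2\PP^1)^2$. The no-name lemma, used twice, gives
\[
Y_0/PGL_2\times\PP^2\sim(Y_0\times\Sym^2\PP^1)/PGL_2\sim(\Sym^2\PP^1)^3/PGL_2\times\PP^4.
\]
Moreover, $(\Sym^2\PP^1)^3/PGL_2\sim(\PP^2\times\PP^2)/N$ is rational, by Lemma \ref{two} applied to $N\times(\CC^*)^2$. Hence $Y/G$ is rational.

Now consider the bundle $\PP(\Lambda_1)$ over $\mathcal T$. It parametrizes a point of $Y$ together with a secant of $\bS$ through its first coordinate. By Section \ref{spinor}, it is birationally a $\PP^6$-bundle over $Y$. After twisting by $\OO_{\PP(\Delta)}(1)$, the no-name lemma shows that $\PP(\Lambda_1)/G\sim Y/G\times\PP^6$ is rational.

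Finally, the center of $G$ acts on $\cK$ and on $\Lambda_1$ by the same character. We can thus apply the no-name lemma to both projections of the fiber product, twisting each time by the tautological line bundle. We obtain
\[
\PP(\cK)/G\times\PP^1\sim\bigl(\PP(\cK)\times_{\mathcal T}\PP(\Lambda_1)\bigr)/G\sim\PP(\Lambda_1)/G\times\PP^1.\qedhere
\]
\end{proof}

\section{Rank 4 lattices}

Proposition \ref{elliptic} covers $U\oplus\bA_1^{\oplus2}$ and $U\oplus\bA_2$. Cases a), b), c) of Proposition \ref{nodal} cover $U(2)\oplus\bA_1^{\oplus2}$, $[4]\oplus\bA_3$ and $U(2)\oplus\bA_2$, respectively. For the other nine lattices, we use the models of \cite{Rou,ACR} recalled in \cite[Section 4]{Atlas}.

\subsection{Five families of double planes}\label{planes4}

For $L(24)$ and $S_0\oplus\bA_2$, there are three tritangent lines. Choose a curve above the first line, and above each of the other two choose the curve that meets it. The result is a chain or a triangle, and Proposition \ref{curves} applies.

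For $L(27)$, which has discriminant $60$, take $C_1$ above the line and $C_2$, $C_3$ above two of the conics. There is no elliptic fibration, so $C_1C_2=C_1C_3=1$. The determinant of $(H,C_1,C_2,C_3)$ is $-5(16-(C_2C_3-2)^2)$, which forces $C_2C_3\in\{0,4\}$. Replacing $C_3$ by its partner if necessary, we get a chain of degree $5$, and Proposition \ref{curves} applies.

For $[4]\oplus[-4]\oplus\bA_2$ and $U(3)\oplus\bA_1^{\oplus2}$, take $C_1$, $C_2$ above the two lines with $C_1C_2=1$, and $C_3$ above a conic. Write $C_1C_3=1+x$ and $C_2C_3=1+y$, with $|x|,|y|\leq1$. The determinant of $(H,C_1,C_2,C_3)$ is
\[
-(48-5x^2-5y^2-2xy).
\]
The first lattice has discriminant $48$. So $x=y=0$, and Proposition \ref{curves} b) applies.

The second lattice has discriminant $36$, so $x=y=\pm1$. Choose $C_3$ and $C_4$ above the two conics with $x=y=1$. Both have orthogonal projection $\frac12(3H-C_1-C_2)$ to the span of $H,C_1,C_2$. They are distinct and have the same square, so their remaining components are opposite. Hence $C_1+C_2+C_3+C_4\equiv3H$, and Proposition \ref{product} applies.

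\subsection{The lattices $U(3)\oplus\bA_2$, $U(6)\oplus\bA_2$ and $U(4)\oplus\bA_1^{\oplus2}$}\label{quartics4}

These surfaces are quartics. For $U(3)\oplus\bA_2$, apply Proposition \ref{curves} b) to three of the four coplanar lines.

For the other two lattices, choose a conic $C_i$ in each reducible plane section, and put $\beta_i=C_i-H/2$. Then $\beta_i^2=-3$. For $U(6)\oplus\bA_2$, the three $\beta_i$ are independent and the discriminant is $108=4\cdot3^3$. By Hadamard's inequality, the $\beta_i$ are orthogonal. So $C_1+C_2+C_3$ is a triangle, and so is its residual curve in $|3H|$. Proposition \ref{curves} b) applies.

For $U(4)\oplus\bA_1^{\oplus2}$, there are four $\beta_i$, and they are linearly dependent. All intersection numbers are even, so $\beta_i\beta_j=\pm1$ for $i\neq j$. Such a Gram matrix is singular only if $\sum\pm\beta_i=0$. We can thus choose the conics so that $\sum C_i\equiv2H$. Let $q_1$ be the quadric cutting out $\sum C_i$, let $q_2$ cut out the residual conics, and let $\ell_i=0$ be the four planes. After scaling, $X$ has equation
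\begin{equation}\label{tetra}
q_1q_2=\ell_1\ell_2\ell_3\ell_4.
\end{equation}
In a general equation of this type, the $\ell_i$ are independent, and we take them as coordinates. Then $\M_L$ is birational to the quotient of the space of pairs $(q_1,q_2)$ by a torus, which is rational.

\subsection{The lattice $[8]\oplus\bA_1^{\oplus3}$}\label{octic}

By \cite[family $\mathcal F_1$]{ACR}, the surface is the resolution of an intersection of three quadrics $Q_1,Q_2,Q_3$ in $\PP^5$. It has three non-collinear nodes $p_i$, and $Q_i$ is the unique quadric of the net that is singular at $p_i$. Take coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ in which the $p_i$ are the first three coordinate points. For $(i,j,k)$ a cyclic permutation of $(1,2,3)$, we have
\[
Q_i=a_ix_jx_k+x_j\ell_i(y)+x_km_i(y)+q_i(y),
\]
and we may assume that the coefficients are general. Scale so that $a_i=1$. A unique translation of the $x_k$ by linear forms in $y$ removes the $\ell_i$. We then take the $m_i$ as coordinates, so that $Q_i=x_jx_k+x_ky_i+q_i(y)$. Only a torus remains, and it acts linearly on $(q_1,q_2,q_3)$. Hence $\M_L$ is rational.

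\section{Rank at least 5 lattices}

\subsection{The lattices covered by the general constructions}\label{high}

Proposition \ref{elliptic} covers $64$ of the $78$ lattices of rank at least $5$. Proposition \ref{nodal} covers $U(2)\oplus\bA_1^{\oplus n}$ for $3\leq n\leq7$ in case a), $[8]\oplus\bD_4$ and $U(4)\oplus\bD_4$ in case b), $[4]\oplus\bD_4$ in case c), and $U(2)\oplus\bD_4$ in case d).

For $[16]\oplus\bD_4$, apply Proposition \ref{curves} a) with $g=2$ to the tree $A_1+A_4+A_5+A_7$. For $[6]\oplus\bA_2^{\oplus2}$ and $U(3)\oplus\bA_2^{\oplus2}$, the branch curves given in the atlas are $\ell_1\cdots\ell_4q_2=f_3^2$ and $\ell_1\cdots\ell_6=f_3^2$. So Proposition \ref{product} applies.

\subsection{The lattice $U(4)\oplus\bA_1^{\oplus3}$}\label{mob}

The atlas gives a quartic model with one node $p$ and four plane sections that are pairs of conics. Each pair is a full member of $|D_4|$, so the planes avoid $p$. The classes $\beta_i$ of Section \ref{quartics4} are orthogonal to $D_4$ and to the exceptional curve. They are again dependent, and we get an equation \eqref{tetra}.

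Normalize the forms by $\ell_i(p)=q_j(p)=1$. The quartic is singular at $p$ exactly when $d_p(q_1+q_2)=\sum\ell_i$. These conditions define an affine space, so the $\ell_i$ are independent for general $X$. Taking them as coordinates leaves no further freedom. This proves Theorem \ref{mobius}.

\subsection{The lattice $U(2)\oplus\bD_4^{\oplus2}$}\label{last}

The surface has an elliptic fibration with eight fibers of type $\tilde\bA_1$ and exactly two sections, $A_1$ and $A_{18}$. These meet different components of each of the eight fibers. Taking $A_1$ as the zero section, we get an equation
\[
y^2=x(x^2+ax+\ell_1\cdots\ell_8),
\]
where $a$ is a binary quartic and the $\ell_i$ are linear forms. The polarization amounts to the order of the $\ell_i$. The group is generated by $GL_2$ and a torus, and it becomes triangular once $[\ell_1]$ is fixed. Lemma \ref{tower} applies. This completes the proof of Theorem \ref{main}.

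\section{Table: The 118 lattices}

\begin{center}\small
\begin{tabular}{|c|l|c|l|}\hline
Rank&Lattices&Number&Proof\\\hline
$\geq3$&$U\oplus K$&67&Prop.~\ref{elliptic}\\
$3$--$9$&$U(2)\oplus\bA_1^{\oplus n}$, $1\leq n\leq7$ (including $S_{1,1,2}$)&7&Prop.~\ref{nodal}\\\hline
3&$S_{1,2,1}$&1&Prop.~\ref{nodal}\\
&$S_2,\dots,S_6$; $S_{1,3,1},\dots,S_{1,6,1}$; $S_{1,1,6}$; $S_{5,1,1},\dots,S_{8,1,1}$&14&\ref{fourteen}\\
&$S_1$, $S_{1,1,3}$, $S_{1,1,4}$, $S'_{4,1,2}$, $S_{4,1,1}$&5&\ref{S1}--\ref{S411}\\
&$S_{1,1,8}$, $S_{1,9,1}$, $S_{10,1,1}$, $S_{12,1,1}$&4&\ref{S118}--\ref{S12}\\\hline
4&$[4]\oplus\bA_3$, $U(2)\oplus\bA_2$&2&Prop.~\ref{nodal}\\
&$L(24)$, $L(27)$, $S_0\oplus\bA_2$, $[4]\oplus[-4]\oplus\bA_2$, $U(3)\oplus\bA_1^{\oplus2}$&5&\ref{planes4}\\
&$U(3)\oplus\bA_2$, $U(6)\oplus\bA_2$, $U(4)\oplus\bA_1^{\oplus2}$, $[8]\oplus\bA_1^{\oplus3}$&4&\ref{quartics4}, \ref{octic}\\\hline
$\geq5$&$[4]\oplus\bD_4$, $[8]\oplus\bD_4$, $[16]\oplus\bD_4$, $U(2)\oplus\bD_4$, $U(4)\oplus\bD_4$&5&\ref{high}\\
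&$[6]\oplus\bA_2^{\oplus2}$, $U(3)\oplus\bA_2^{\oplus2}$&2&\ref{high}\\
&$U(4)\oplus\bA_1^{\oplus3}$, $U(2)\oplus\bD_4^{\oplus2}$&2&\ref{mob}, \ref{last}\\\hline
\end{tabular}
\end{center}

\end{document}
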